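\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iL}{\mathcal{L}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\CH}{\textit{CH}}
\newcommand{\ZFC}{\textit{ZFC}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\add}{\mathrm{add}}

\title{How hard is it to choose Borel hulls monotonically?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
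\maketitle

\begin{abstract}
Elekes and M\'ath\'e proved that, under the Continuum Hypothesis, the subsets
of $[0,1]$ can be enlarged to Borel sets of the same outer measure so that
inclusions are preserved. We give a short direct proof, whose only
measure-theoretic tool is the existence of $G_\delta$ hulls. The sets it
produces are themselves $G_\delta$, so it also settles the main problem left
open in their paper. Together with a counting argument in the Cohen model, this
shows that all four versions of their monotone hull problem are independent of
\ZFC.
\end{abstract}

\section{Introduction}

We begin with the terminology, which is that of Elekes and M\'ath\'e \cite{EM}.

\begin{notation}
Lebesgue measure and outer measure are written $\lambda$ and $\lambda^*$. The
families of null, measurable and arbitrary subsets of $[0,1]$ are written
$\iN$, $\iL$ and $\iP([0,1])$. The Continuum Hypothesis is abbreviated \CH.
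\end{notation}

\begin{definition}
If $A\su H\su[0,1]$ and $\lambda^*(A)=\lambda^*(H)$, we call $H$ a \emph{hull}
of $A$.
\end{definition}

By outer regularity, each $A\su[0,1]$ has a $G_\delta$ hull. The problem is to
choose these hulls coherently.

\begin{definition}
A \emph{monotone Borel hull operation} on a family $\iD\su\iP([0,1])$ is a map
$\varphi$ that sends each $A\in\iD$ to a Borel hull of $A$ and satisfies
$\varphi(A)\su\varphi(A')$ whenever $A\su A'$. If all its values are
$G_\delta$, it is a \emph{monotone $G_\delta$ hull operation}.
\end{definition}

\begin{question}[{\cite[Question 1.4]{EM}}]\label{q:main}
Does $\iN$, or $\iL$, admit a monotone Borel hull operation? Does it admit a
monotone $G_\delta$ hull operation?
\end{question}

The main theorem of \cite{EM}, Theorem~3.4 there, states that \emph{under \CH\
the family $\iL$ admits a monotone Borel hull operation}. With the other
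results of that paper it shows that three of the four versions of
Question~\ref{q:main} are independent of \ZFC. The consistency of a monotone
$G_\delta$ hull operation on $\iL$ was left open \cite[Question 4.6]{EM}. We
prove the main theorem in a stronger form, with domain $\iP([0,1])$ and
$G_\delta$ values (Theorem~\ref{t:main}).

\begin{remark}\mbox{}
\begin{enumerate}
\item
The proof in \cite{EM} has three stages. A transfinite recursion selects
representatives of the classes of $\iL/\iN$ monotonically (Lemma~3.5). A tower
of nullsets is used to build a subadditive hull operation on $\iN$ with an
additional localization property (Lemma~3.7). These two maps are then glued
together (Lemma~3.8), and the hulls obtained are $F_{\sigma\delta\sigma}$.
Nonmeasurable sets are handled separately, by the Lebesgue Density Theorem.

Our proof has none of these steps. We fix one family of $G_\delta$ sets,
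defined without recursion, and let $\varphi(A)$ be the intersection of the
members containing $A$. Monotonicity is then automatic, and the point is that
countably many members already give the intersection.

\item
Two ingredients have precursors in \cite{EM}. Enlarging a set by the earlier
sets that it almost contains is one half of the recursion step in Lemma~3.5,
and intersections of the supersets taken from a countable family occur in
Lemma~3.7.

\item
Balcerzak and Filipczak \cite{BF} obtained parallel results for the Baire
property; see the account in \cite{FRS}. Filipczak, Ros{\l}anowski and Shelah
\cite{FRS} showed that a monotone Borel hull operation on the meager sets
yields one on the sets with the Baire property. Their gluing argument relies on
a countable base, and they leave the measure analogue open. Further models with
and without monotone hulls for nullsets are due to Ros{\l}anowski and Shelah
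\cite{RS}. We know of no earlier solution of the $G_\delta$ problem.
\end{enumerate}
\end{remark}

Section~\ref{s:null} contains the negative half of the independence result.
Section~\ref{s:all} contains the proof of the main theorem, which can be read
on its own. In Section~\ref{s:end} we weaken the assumption \CH\ and recall
what remains open.

\section{Hulls for nullsets}\label{s:null}

The next result is \cite[Theorem 2.1]{EM}. It is deduced there from Kunen's
theorem \cite{Ku} that the Cohen model has no strictly increasing
$\omega_2$-sequence of Borel sets. In order not to rely on that theorem, we
count Borel sets instead, as is done for strictly monotone hulls in
\cite[Statement 4.1]{EM}. The use of translates goes back to Rothberger
\cite{Ro}, and the second paragraph of the proof is a standard special case of
the free set theorem \cite{Ha}.

\begin{theorem}\label{t:cohen}
After $\omega_2$ Cohen reals are added to a model of \CH, the family $\iN$
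admits no monotone Borel hull operation.
\end{theorem}

\begin{proof}
In the extension $2^\omega=\omega_2$. Moreover, a meager Borel set contains
only countably many of the added reals $c_\alpha\in\RR$ $(\alpha<\omega_2)$: it
is coded in the model generated by countably many of them, and the others are
Cohen over that model. Fix a comeager nullset $Z\su\RR$ and put
$N_\alpha=(Z+c_\alpha)\cap[0,1]$. Each $x\in[0,1]$ lies in $N_\alpha$ for all
but countably many $\alpha$, because $x-Z$ is comeager.

Suppose that $\varphi$ is a monotone Borel hull operation on $\iN$. Pick
$x_\alpha\in[0,1]\sm\varphi(N_\alpha)$, and let $F(\alpha)$ be the countable
set $\{\beta:x_\alpha\notin N_\beta\}$. Fodor's lemma, applied to the ordinals
of cofinality $\omega_1$, gives $\xi<\omega_2$ and an unbounded
$S\su\omega_2\sm\xi$ such that $F(\alpha)\cap\alpha\su\xi$ for all
$\alpha\in S$. Choose an increasing $\omega_2$-sequence in $S$, each term lying
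above $F(\alpha)$ for all earlier terms $\alpha$. Its range $I$ satisfies
\[
x_\alpha\in N_\beta\quad\text{for all distinct }\alpha,\beta\in I.
\]

For $J\subsetneq I$ put $X_J=\{x_\alpha:\alpha\in J\}$. If $\beta\in I\sm J$
then $X_J\su N_\beta$, so $X_J$ is null, and $\varphi(X_J)\su\varphi(N_\beta)$
omits $x_\beta$. Thus $J=\{\beta\in I:x_\beta\in\varphi(X_J)\}$. This gives
$2^{\omega_2}$ distinct Borel sets $\varphi(X_J)$, whereas there are only
$\omega_2$ Borel sets.
\end{proof}

\section{Hulls for arbitrary sets}\label{s:all}

\begin{theorem}\label{t:main}
Under \CH, the family $\iP([0,1])$ admits a monotone $G_\delta$ hull operation.
\end{theorem}

\begin{proof}
List the $G_\delta$ subsets of $[0,1]$ as $\{G_\alpha:\alpha<\omega_1\}$. For
each $\alpha$ let $H_\alpha$ be a $G_\delta$ hull of
\[
\bigcup\{G_\beta:\beta\le\alpha,\ G_\beta\sm G_\alpha\in\iN\}.
\]
This countable union contains $G_\alpha$ and exceeds it by a nullset, so
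$H_\alpha$ is a hull of $G_\alpha$. In particular
$H_\alpha\sm G_\alpha\in\iN$, and therefore
\begin{equation}\label{e:absorb}
\text{if }\beta\le\alpha\text{ and }G_\beta\sm H_\alpha\in\iN,
\text{ then }G_\beta\su H_\alpha.
\end{equation}
For $A\su[0,1]$ define
\[
\varphi(A)=\bigcap\{H_\alpha:\alpha<\omega_1,\ A\su H_\alpha\}.
\]
Given $A$, choose $\gamma$ such that $G_\gamma$ is a hull of $A$. Then so is
$H_\gamma$. Hence $H_\gamma$ is one of the terms of the intersection, and
$A\su\varphi(A)\su H_\gamma$ shows that $\varphi(A)$ is a hull of $A$.
Enlarging $A$ can only remove terms, so $\varphi$ is monotone.

To see that $\varphi(A)$ is $G_\delta$, note that $H_\gamma$ is itself on our
list, say $H_\gamma=G_\beta$. Suppose that $\alpha\ge\beta$ and
$A\su H_\alpha$. Then
\[
\lambda(G_\beta\cap H_\alpha)\ge\lambda^*(A)=\lambda(G_\beta),
\]
so $G_\beta\sm H_\alpha\in\iN$, and \eqref{e:absorb} gives
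$H_\gamma=G_\beta\su H_\alpha$. Consequently
\[
\varphi(A)=H_\gamma\cap\bigcap\{H_\alpha:\alpha<\beta,\ A\su H_\alpha\},
\]
which is a countable intersection of $G_\delta$ sets.
\end{proof}

\begin{corollary}
If \ZFC\ is consistent, it decides none of the four versions of
Question~\ref{q:main}.
\end{corollary}

\begin{proof}
Under \CH, restrictions of the map of Theorem~\ref{t:main} give operations of
all four kinds. An operation of any of these kinds restricts to a monotone
Borel hull operation on $\iN$, so none exists in the model of
Theorem~\ref{t:cohen}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t:main} also covers the setting of
\cite[Remark 1.6]{EM}, that of a $\sigma$-finite Borel measure $\mu$ on a
Polish space. There $H\supseteq A$ is called a hull of $A$ if all
$\mu$-measurable subsets of $H\sm A$ are null. This notion is unchanged when
$\mu$ is replaced by a finite Borel measure $\nu$ with the same nullsets, and
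for Borel $H$ it then means $\nu(H)=\nu^*(A)$. Since $\nu$ is outer regular and
there are at most continuum many $G_\delta$ sets, the proof applies to $\nu$
word for word.
\end{remark}

\section{Closing remarks and open problems}\label{s:end}

At the price of two classical theorems, the same idea works under a weaker
assumption. Let $\cof(\iN)$ be the least size of a family of nullsets such that
every nullset is contained in one of its members. The equality
$\cof(\iN)=\omega_1$ follows from \CH, but it also holds in the Sacks model,
where $2^\omega=\omega_2$ (see \cite{BJ}).

\begin{statement}
If $\cof(\iN)=\omega_1$, then $\iP([0,1])$ admits a monotone $G_\delta$ hull
operation.
\end{statement}

\begin{proof}
Cicho\'n, Kamburelis and Pawlikowski \cite{CKP} proved that the least size of a
dense subset of the measure algebra is $\cof(\iN)$. So there are sets
$P_\alpha\in\iL\sm\iN$ $(\alpha<\omega_1)$ such that every $M\in\iL\sm\iN$
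satisfies $P_\alpha\sm M\in\iN$ for some $\alpha$. We list each of them
uncountably often. By taking unions of initial segments of a cofinal family, we
also obtain an increasing sequence of nullsets $N_\alpha$ $(\alpha<\omega_1)$
such that every nullset lies in one of them.

Let $d(M)$ be the set of density points of $M\in\iL$. By the Lebesgue Density
Theorem it differs from $M$ by a nullset. Choose $F_\sigma$ sets
$K_\alpha\su d(P_\alpha)\sm N_\alpha$ with
$\lambda(K_\alpha)=\lambda(P_\alpha)$. For each $M\in\iL$, all sufficiently
large $\alpha<\omega_1$ satisfy
\begin{equation}\label{e:dual}
K_\alpha\sm M\in\iN\ \Longrightarrow\ K_\alpha\su M.
\end{equation}
Indeed, the premise gives $P_\alpha\sm M\in\iN$, hence
$K_\alpha\su d(M)\sm N_\alpha$, and this set lies in $M$ as soon as
$d(M)\sm M\su N_\alpha$. Define
\[
\varphi(A)=[0,1]\sm\bigcup\{K_\alpha:K_\alpha\cap A=\emptyset\}.
\]
Then $\varphi$ is monotone and $A\su\varphi(A)$. Among the unions of countably
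many $K_\alpha$ disjoint from $A$, take one of maximal measure and call it $U$.
Every $K_\alpha$ disjoint from $A$ has $K_\alpha\sm U\in\iN$, so by
\eqref{e:dual} all but countably many of them lie in $U$. Hence $\varphi(A)$ is
$G_\delta$.

If $\varphi(A)$ were not a hull of $A$, then $\varphi(A)\sm A$ would contain
some $M\in\iL\sm\iN$. There are arbitrarily large $\alpha$ with
$K_\alpha\sm M\in\iN$, so \eqref{e:dual} would give a nonempty
$K_\alpha\su\varphi(A)\sm A$. This contradicts the definition of $\varphi(A)$.
\end{proof}

Both constructions use that the proper initial segments of $\omega_1$ are
countable. They therefore do not answer the following questions, taken from
\cite[Question 4.3]{EM} and \cite[Section 4]{FRS}. Here $\add(\iN)$ is the
least number of nullsets whose union is not null.

\begin{question}
Does Martin's Axiom imply that $\iL$ admits a monotone Borel hull operation?
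Does $\add(\iN)=\cof(\iN)$, which suffices for $\iN$ by
\cite[Theorem 2.4]{EM}, already imply it?
\end{question}

\end{document}
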